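\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\begin{document}

\title[Integrability indices of RIFs]{Critical integrability indices of rational inner functions in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

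\begin{abstract}
We determine all critical integrability indices of gradients of rational inner functions (RIFs) in $d\ge 3$ variables. If the singular set has dimension $k$, then the index is a rational number in $(1,\frac{d-k+1}{2}]$, and at least $d-k$ of the partial derivatives share it. Conversely, every combination of index, dimension, and number of partial derivatives allowed by these conditions occurs. In particular, all partial derivatives of a RIF with isolated singularities have the same index, which can be any rational number in $(1,\frac{d+1}{2}]$. We also show that a single partial derivative of a three-variable RIF can have any rational index greater than $1$, and we answer a question of Bickel, Pascoe, and Sola about Newton polygons.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Critical integrability}
Which numbers can measure the strength of a singularity? If a function $h$ is unbounded, one natural measurement is the supremum of those $\p$ for which $|h|^{\p}$ is integrable. When $1/h$ is real analytic, resolution of singularities shows that this critical index is rational \cite{At70}. Deciding which rational numbers actually occur within a given class of functions is usually much harder, and the answer can be rigid. For example, the indices of real analytic germs in two variables contain no infinite strictly increasing sequence \cite{Col}. In this paper we solve this problem for derivatives of rational inner functions in three or more variables.

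\subsection{Rational inner functions}
A \emph{rational inner function}, or RIF, is a rational function $\phi$ that is holomorphic on the polydisk $\D^d$ and unimodular almost everywhere on the torus $\T^d$. By \cite[Chapter 5]{Rud69}, we can write
\[ \phi=\frac{\tilde p}{p}, \qquad \tilde p(z)=z_1^{n_1}\cdots z_d^{n_d}\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)},\]
where the polynomial $p$ has no zeros in $\D^d$, has degree at most $n_j$ in $z_j$, and has no factor in common with $\tilde p$. We call $(n_1,\dots,n_d)$ the degree of $\phi$. Writing $\Z_p$ for the zero set of $p$, the \emph{singular set} $S=S(\phi)=\Z_p\cap\T^d$ is a real algebraic set of dimension at most $d-2$ \cite{AMS06}. We say that $\phi$ is \emph{singular} if $S\neq\emptyset$. Set
\[ \p_j(\phi)=\sup\Big\{\p: \tfrac{\partial\phi}{\partial z_j}\in L^\p(\T^d)\Big\},\qquad \p_*(\phi)=\min_j \p_j(\phi),\qquad m(\phi)=\#\{j:\p_j(\phi)=\p_*(\phi)\}.\]
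Thus $\p_*$ is the critical integrability index of $\nabla\phi$, and $m(\phi)$ counts the partial derivatives responsible for it.

\subsection{Earlier work}
In two variables these indices are completely understood. Bickel, Pascoe, and Sola \cite{BPS18, BPS20} proved that a singular RIF on $\D^2$ satisfies
\begin{equation}\label{eqn:2var} \p_1=\p_2=1+\tfrac1K, \end{equation}
where $K$ is a positive even integer called the contact order. The local theory behind this formula rests on Puiseux series and is developed further in \cite{BKPS1}.

The same authors began the study of higher dimensions in \cite{BPS22}. Let $\Omega_x$ be the set of $\zeta'\in\T^{d-1}$, outside the projection of $S$, for which the Blaschke product $\phi(\zeta',\cdot)$ has a zero at distance less than $1/x$ from $\T$. With $\mu$ denoting Lebesgue measure, their general theorem \cite[Theorem 2.1]{BPS22} states that for $1\le\p<\infty$,
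\begin{equation}\label{eqn:test} \tfrac{\partial\phi}{\partial z_d}\in L^\p(\T^d)\quad\text{if and only if}\quad \int_1^\infty\mu(\Omega_x)\,x^{\p-2}\,dx<\infty. \end{equation}
This test leaves open how $\mu(\Omega_x)$ can behave. For singular irreducible RIFs of degree $(n_1,n_2,1)$ whose singular sets contain no vertical line $\{\zeta'\}\times\T$, they showed that $\p_3\le2$, and that $\p_3<2$ if $\dim S=1$. They also found that the denominator $d-z_1-\dots-z_d$ gives the index $\frac{d+1}2$, and that $(\p_1,\p_2,\p_3)=(\frac32,\frac32,\infty)$ is possible, so the equality of indices in \eqref{eqn:2var} does not persist.

Later work on these indices has concentrated on RIFs of degree one in the last variable. Sola \cite{S23} used compositions to produce isolated singularities with $\p_d=1+\frac{d-1}{2N}$ for positive integers $N$, answering \cite[Question 3]{BPS22}. Krajina \cite{Kra26} studied singular curves and vertical lines in this class and addressed \cite[Question 2]{BPS22}. Further examples of degenerate isolated singularities, at smooth points of $\Z_p$, were built by Bickel, Knese, Pascoe, and Sola \cite{BKPS2}. To our knowledge, the set of possible indices was not known for any $d\ge3$, nor was there a sharp upper bound or a relation among the $\p_j$ valid for all RIFs.

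\subsection{Main Results}
Our main theorem makes no assumption about degree, irreducibility, or vertical lines.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{Let $d\ge3$, $k\ge0$, and $m$ be integers, and let $\p_0\in[1,\infty]$. There is a singular RIF $\phi$ on $\D^d$ with $\dim S(\phi)=k$, $m(\phi)=m$, and $\p_*(\phi)=\p_0$ if and only if}
\[ \p_0\in\mathbb Q,\qquad 1<\p_0\le\frac{d-k+1}{2},\qquad\text{\emph{and}}\qquad d-k\le m\le d.\]

Here are three consequences of the theorem and its proof.
\begin{itemize}
\item[i.] The smallest index is always attained at least twice. This is the form that the equality $\p_1=\p_2$ takes in higher dimensions.
\item[ii.] The vectors $(\p_1,\dots,\p_d)$ of singular RIFs with finite singular set are exactly the vectors $(\p_0,\dots,\p_0)$ with $\p_0\in\mathbb Q\cap(1,\frac{d+1}2]$. In particular, the discreteness in \eqref{eqn:2var} disappears once $d\ge3$.
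\item[iii.] If $d=3$ and $S$ is one-dimensional with no vertical line, then $\p_3\le\frac32$, whatever the degree of $\phi$. This is the sharp form of the bound $\p_3<2$ from \cite{BPS22}.
\end{itemize}

The necessity of the conditions is proved in Section \ref{sec:gen}. The main tool is Theorem \ref{thm:compare}, a pointwise inequality between different partial derivatives. Sufficiency is proved in Sections \ref{sec:iso} and \ref{sec:all}. There we compose RIFs with a self-map of $\D^d$ that acts on the torus like a blow-up, and we remove the unwanted singularities created in the process by a local-to-global argument.

In Section \ref{sec:3var}, we turn to a single partial derivative, whose index may exceed $\p_*$. We find exactly which powers of $x$ can govern the test \eqref{eqn:test}.

\medskip
\noindent\textbf{Corollary \ref{cor:decay}.} \emph{For every RIF, either $\mu(\Omega_x)=0$ for all large $x$, or $\mu(\Omega_x)\sim c\,x^{-\alpha}(\log x)^{\nu}$, where $c>0$, $\nu$ is a nonnegative integer, and $\alpha=\p_d-1$ is a positive rational number. For each $d\ge3$, every positive rational $\alpha$ occurs.}
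\medskip

Theorem \ref{thm:newton} then lists the Newton polygons asked for in \cite[Question 1]{BPS22}. We do not classify the full vectors $(\p_1,\dots,\p_d)$ with unequal entries; see Remark \ref{rem:end}.

\section{General RIFs}\label{sec:gen}

\subsection{Integrability Setup}
Throughout, $d\ge2$, $\one=(1,\dots,1)$, and $\partial_j=\partial/\partial z_j$. We identify $\zeta\in\T^d$ with its vector of arguments $\theta\in[-\pi,\pi]^d$. The symbols $\lesssim$ and $\approx$ denote inequalities with positive constants that do not depend on the point. Given a nonempty set $J\subseteq\{1,\dots,d\}$, we split the variables as $z=(z',z_J)$. We first record some standard facts about slices.

\begin{lemma}\label{lem:slice} Let $\phi=\tilde p/p$ be a RIF and put $N=\sum_{j\in J}n_j$.
\begin{itemize}
\item[a.] For unimodular $\zeta'$, we have $p(\zeta',0)=0$ if and only if $\{\zeta'\}\times\T^J\subseteq S$.
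\item[b.] For almost every $\zeta\in\T^d$, the polynomial $P(w)=p(\zeta',w\zeta_J)$ has no zeros in $\overline\D$, and
\[ b(w):=\phi(\zeta',w\zeta_J)=c\,w^N\,\overline{P(1/\bar w)}/P(w),\qquad |c|=1,\]
is a finite Blaschke product.
\item[c.] If $\psi$ is another RIF on $\D^d$, then $S(\phi\psi)=S(\phi)\cup S(\psi)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hurwitz's theorem, $p(\zeta',\cdot)$ either vanishes identically or has no zeros in $\D^J$. This gives (a). The set of $\zeta$ for which the circle $\{(\zeta',w\zeta_J):w\in\T\}$ meets $S$ is a semialgebraic image of $S\times\T$, so its dimension is at most $d-1$. For every other $\zeta$, the polynomial $P$ has no zeros on $\T$, and hence none in $\D$. This gives (b).

For (c), write $\psi=\tilde q/q$. By symmetry, it suffices to show that $p$ and $\tilde q$ have no common factor. If $h$ is a nonconstant factor of $\tilde q$, then $w\mapsto h(w\zeta)$ is nonconstant for almost every $\zeta$, and its roots lie in $\overline\D$. By (b) with $J=\{1,\dots,d\}$, the polynomial $h$ cannot divide $p$.
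\end{proof}

On $\T^d\setminus S$, define
\begin{equation}\label{eqn:D} D_j\phi=\frac{\partial}{\partial\theta_j}\arg\phi=n_j-2\re\frac{\zeta_j\partial_jp}{p}=n_j-2\frac{\partial}{\partial\theta_j}\arg p,\qquad R\phi=\sum_{j=1}^dD_j\phi. \end{equation}
Lemma \ref{lem:slice}(b) with $J=\{j\}$ shows that $D_j\phi\ge0$, so $D_j\phi=|\partial_j\phi|$. It also shows that $D_j\phi$ has mean value $n_j$ over almost every circle in the $z_j$-direction. For general $J$, we have $|b'(1)|=\sum_{j\in J}D_j\phi(\zeta)$. Note that $\p_*(\phi)$ is the critical index of $R\phi$.

The product and chain rules take the form
\begin{equation}\label{eqn:rules} D_j(\phi\psi)=D_j\phi+D_j\psi,\qquad D_j(\psi\circ G)=\sum_l\big((D_l\psi)\circ G\big)\,D_jG_l. \end{equation}
In the second formula, $G$ is a tuple of nonconstant RIFs with $G(\zeta)\notin S(\psi)$ almost everywhere, so that $\psi\circ G$ is a RIF. All terms in \eqref{eqn:rules} are nonnegative, so no cancellation can occur.

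The next lemma is the usual application of resolution of singularities, as in \cite{At70}.

\begin{lemma}\label{lem:rational} Either $D_j\phi$ is bounded, or $\p_j(\phi)$ is a rational number greater than $1$ and $D_j\phi\notin L^{\p_j(\phi)}(\T^d)$.
\end{lemma}

\begin{proof}
Write $D_j\phi=g/|p|^2$, where $g$ is real analytic on $\T^d$. We may assume that $g\not\equiv0$. By Hironaka's theorem, a neighborhood of each point of $\T^d$ is the image of a manifold under a proper real analytic map, invertible off sets of measure zero, whose Jacobian and whose compositions with $g$ and $|p|^2$ are locally monomials times nonvanishing functions. By compactness, $\int(D_j\phi)^\p$ is finite precisely when finitely many integrals
\[ \int_{[-1,1]^d}\prod_l|x_l|^{\p a_l+c_l}\,dx\]
are finite, where $a_l$ and $c_l\ge 0$ are integers and $D_j\phi\approx\prod_l|x_l|^{a_l}$ in the corresponding chart. If no $a_l$ in any chart is negative, then $D_j\phi$ is bounded. Otherwise, finiteness is equivalent to $\p<\min_{a_l<0}(c_l+1)/|a_l|$. This minimum exceeds $1$ because $D_j\phi\in L^1(\T^d)$.
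\end{proof}

\subsection{Comparing Partial Derivatives}
Any one partial derivative is controlled by any group of the others, up to a factor that depends on fewer variables.

\begin{theorem}\label{thm:compare} Let $\phi=\tilde p/p$ be a RIF, let $J$ be nonempty, and let $l\notin J$. Then for all $\zeta\in\T^d\setminus S$,
\begin{equation}\label{eqn:compare} |\partial_l\phi(\zeta)|\le\Big(n_l-2\re\frac{\zeta_l\,\partial_lp(\zeta',0)}{p(\zeta',0)}\Big)\Big(1+\sum_{j\in J}|\partial_j\phi(\zeta)|\Big). \end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:slice}(a), both sides are continuous on $\T^d\setminus S$. So we may take $\zeta$, $P$, and $b$ as in Lemma \ref{lem:slice}(b). The function
\[ h(w)=n_l-2\,\frac{\zeta_l\,\partial_lp(\zeta',w\zeta_J)}{P(w)}\]
is holomorphic near $\overline\D$, and $\re h(w)=D_l\phi(\zeta',w\zeta_J)\ge0$ for $w\in\T$. Both $P$ and $hP$ are polynomials of degree at most $N$, so $|P|^2\re h$ is a nonnegative trigonometric polynomial of degree at most $N$. By the Fej\'er--Riesz theorem, it equals $|Q|^2$ on $\T$ for a polynomial $Q$ of degree at most $N$. Put $f=Q/P$. Then
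\[ |f(1)|^2=D_l\phi(\zeta)\qquad\text{and}\qquad\|f\|_{H^2}^2=\re h(0).\]
Let $B(w)=wb(w)$. On $\T$, we have $B\bar f=c\,w^{N+1}\overline{Q}/P\in wH^2$, and so $f\in H^2\ominus BH^2$. The reproducing kernel of this space gives
\[ |f(w)|^2\le\|f\|_{H^2}^2\,\frac{1-|B(w)|^2}{1-|w|^2},\qquad w\in\D.\]
As $w\nearrow1$, the quotient tends to $|B'(1)|=1+|b'(1)|=1+\sum_{j\in J}D_j\phi(\zeta)$.
\end{proof}

\begin{corollary}\label{cor:compare} Let $\phi$ be a RIF on $\D^d$.
\begin{itemize}
\item[a.] If $S$ contains no torus $\{\zeta'\}\times\T^J$, then $R\phi\lesssim1+\sum_{j\in J}D_j\phi$.
\item[b.] If $S$ contains no circle in the $z_j$-direction, then $\p_j(\phi)=\p_*(\phi)$.
\item[c.] If $\phi$ is singular, then $\dim S\ge d-m(\phi)$. In particular, $m(\phi)\ge2$.
\end{itemize}
\end{corollary}

\begin{proof}
Under the hypothesis of (a), Lemma \ref{lem:slice}(a) shows that $p(\zeta',0)$ never vanishes, so the first factor in \eqref{eqn:compare} is bounded. This proves (a), and (b) is the case $J=\{j\}$. For (c), we may assume that $J=\{j:\p_j>\p_*\}$ is nonempty. Then $\sum_{j\in J}D_j\phi$ belongs to $L^{\p_*}$, while $R\phi$ does not, by Lemma \ref{lem:rational}. By (a), $S$ contains a torus of dimension $|J|=d-m(\phi)$.
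\end{proof}

\begin{remark}
Equality can hold in \eqref{eqn:compare}, as it does for $p=2-z_1-z_2$ at $(-1,-1)$. The pairing of the Fej\'er--Riesz theorem with a reproducing kernel is the classical way to bound a nonnegative trigonometric polynomial by its weighted mean. When $d=2$, Corollary \ref{cor:compare} recovers the equality $\p_1=\p_2$ from \cite{BPS20}. In that setting, the nonvanishing of $p$ on $\T\times\D$ and $\D\times\T$ was recently used in \cite{BKT26} to compare Dirichlet-type norms by means of Taylor coefficients.
\end{remark}

\subsection{The Dimension of the Singular Set}

\begin{theorem}\label{thm:upper} If $\phi$ is a singular RIF on $\D^d$ and $\dim S=k$, then $\p_*(\phi)\le\frac{d-k+1}2$.
\end{theorem}

The individual roots of a slice of $p$ need not vary smoothly. The proof gets around this by working with the product of a cluster of roots.

\begin{proof}
Use the measure-preserving coordinates $\zeta=(w\eta,w)$, where $\eta\in\T^{d-1}$ and $w\in\T$. For every $\eta$, the polynomial $P_\eta(w)=p(w\eta,w)$ has no zeros in $\D$. Let $\Sigma\subseteq S$ be a smooth submanifold of dimension $k$. Choose $(\eta_0,w_0)\in\Sigma$ so that the multiplicity $M$ of $w_0$ as a root of $P_{\eta_0}$ is as small as possible.

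For $\eta$ near $\eta_0$, exactly $M$ roots $w_1(\eta),\dots,w_M(\eta)$ of $P_\eta$, counted with multiplicity, lie in a fixed small disk about $w_0$. Their power sums are given by contour integrals, so their product $g(\eta)$ is real analytic. If $(\eta,w)\in\Sigma$ is near $(\eta_0,w_0)$, then the minimality of $M$ forces all $M$ roots to equal $w$, and so $g(\eta)=w^M$. Thus $\Sigma$ locally lies in the graph of a branch of $g^{1/M}$, and it projects diffeomorphically onto a $k$-dimensional submanifold $\Sigma'$ of $\T^{d-1}$.

Choose coordinates $(s,t)\in\R^k\times\R^{d-1-k}$ near $\eta_0$ in which $\Sigma'=\{t=0\}$. The function $\log|g|=\sum_l\log|w_l|$ is smooth, is a sum of nonnegative terms, and vanishes on $\Sigma'$. Its gradient therefore vanishes on $\Sigma'$ as well, and
\[ 0\le\log|w_1(\eta)|\le\log|g(\eta)|\lesssim|t|^2.\]
By Lemma \ref{lem:slice}(b), for almost every such $\eta$ the function $b_\eta(w)=\phi(w\eta,w)$ is a Blaschke product with a zero at $a=1/\overline{w_1(\eta)}\in\D$, and $1-|a|\lesssim|t|^2$. On an arc of length $1-|a|$ centered at $a/|a|$, we have
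\[ R\phi(w\eta,w)=|b_\eta'(w)|\ge\frac{1-|a|^2}{|w-a|^2}\ge\frac1{4(1-|a|)}.\]
Hence $\int_\T R\phi(w\eta,w)^\p\,|dw|\gtrsim|t|^{2-2\p}$ for $\p\ge1$. When $\p=\frac{d-k+1}2$, the right side is $|t|^{-(d-1-k)}$. Since $d-1-k\ge1$, this is not integrable near $t=0$.
\end{proof}

\section{RIFs with one singularity}\label{sec:iso}

Let $\A_d$ be the class of RIFs $\psi$ on $\D^d$ whose denominators have no zeros in $\overline{\D^d}\setminus\{\one\}$ and which satisfy $D_j\psi\ge1$ for all $j$. If $\psi\in\A_d$, then $R\psi$ is bounded outside every neighborhood of $\one$, and Corollary \ref{cor:compare}(a) gives
\begin{equation}\label{eqn:equal} D_j\psi\approx R\psi\qquad\text{for } j=1,\dots,d. \end{equation}
This section is devoted to the following result.

\begin{theorem}\label{thm:iso} Let $d\ge3$ and let $\p_0\in(1,\frac{d+1}2]$ be rational. Then there is a $\psi\in\A_d$ with $S(\psi)=\{\one\}$ and $\p_1(\psi)=\dots=\p_d(\psi)=\p_0$.
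\end{theorem}

The construction is inductive, and it requires us to keep track of the weighted integrals
\[ I(\psi;\p,\gamma)=\int_{[-\pi,\pi]^d}|\theta_d|^\gamma\,(R\psi)^\p\,d\theta,\qquad \p\ge1,\quad\gamma>-1.\]
For $\psi\in\A_d$, the finiteness of $I(\psi;\p,\gamma)$ depends only on the behavior of $R\psi$ near $\one$.

\subsection{From Germs to RIFs}
We first show that an isolated singularity only has to be constructed locally.

\begin{lemma}\label{lem:global} Let $q$ be holomorphic on a neighborhood $U$ of $\one$ in $\C^d$, with no zeros in $(U\cap\overline{\D^d})\setminus\{\one\}$. Then there is a $\psi\in\A_d$ such that, near $\one$ in $\T^d\setminus\{\one\}$,
\[ D_j\psi=-2\frac{\partial}{\partial\theta_j}\arg q+O(1),\qquad j=1,\dots,d.\]
\end{lemma}

\begin{proof}
Let $K\subseteq U$ be a closed ball centered at $\one$. The compact set $\Z_q\cap\partial K$ misses $\overline{\D^d}$, so it misses the polydisk $\Delta=(1+\epsilon)\D^d$ for some $\epsilon>0$. The open sets
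\[ U_1=\Delta\cap\operatorname{int}K\qquad\text{and}\qquad U_2=\Delta\setminus(\Z_q\cap K)\]
then cover $\Delta$, and $q$ has no zeros on $U_1\cap U_2$. The second Cousin problem is always solvable on a polydisk \cite[Section 5.5]{Hor}. So there is a holomorphic $G$ on $\Delta$ such that $G/q$ is holomorphic and nonvanishing on $U_1$, and $G$ is nonvanishing on $U_2$. In particular, $G$ has no zeros in $\overline{\D^d}\setminus\{\one\}$. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM88} gives an integer $N\ge1$ with
\[ |G(z)|\gtrsim|z-\one|^N\qquad\text{on }\overline{\D^d}.\]

Since $\Delta$ is convex, Taylor's formula with integral remainder gives
\[ G(z)=G_0(z)+\sum_{|\alpha|=2N+1}(z-\one)^\alpha G_\alpha(z),\]
where $G_0$ is a polynomial and each $G_\alpha$ is holomorphic on $\Delta$. Replace each $G_\alpha$ in the sum by a polynomial that is uniformly close to it on $\overline{\D^d}$. This produces a polynomial $p=G+E$, where $E$ vanishes to order at least $2N+1$ at $\one$ and $|E|\le\frac12|G|$ on $\overline{\D^d}$. Hence $p$ has no zeros in $\overline{\D^d}\setminus\{\one\}$. Moreover,
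\[ \nabla(E/G)=\frac{\nabla E}{G}-\frac{E\,\nabla G}{G^2}\]
is bounded on that set. As $p=q\cdot(G/q)\cdot(1+E/G)$, it follows that $\nabla p/p-\nabla q/q$ is bounded there near $\one$. By \eqref{eqn:D}, the RIF $\psi=z_1\cdots z_d\,\tilde p/p$ has the required properties.
\end{proof}

This supplies the starting point for the induction.

\begin{lemma}\label{lem:seed} Let $d\ge3$ and let $L,M\ge1$ be integers. There is a $\psi\in\A_d$ such that, for all $\p\ge1$ and $\gamma>-1$,
\[ I(\psi;\p,\gamma)<\infty\quad\text{if and only if}\quad \p-1<\frac{\gamma+1}{2L}+\frac{d-2}{2M}.\]
\end{lemma}

\begin{proof}
Use the holomorphic coordinates $z_j=e^{ix_j}$ near $\one$, in which $\overline{\D^d}$ is given by $\im x_j\ge0$. Define
\[ \rho(x)=x_d^{2L}+\sum_{j=2}^{d-1}x_j^{2M},\qquad q=x_1+\dots+x_d+i\rho(x).\]
Since $\nabla\rho(0)=0$, for small $x$ with all $\im x_j\ge0$ we have
\[ \im q=\sum_j\im x_j+\re\rho(x)\ge\tfrac12\sum_j\im x_j+\rho(\re x).\]
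At a zero of $q$ in this region, $x$ must be real with $x_2=\dots=x_d=0$, and then $x_1=0$ too. So Lemma \ref{lem:global} applies. Writing $s=\theta_1+\dots+\theta_d$, we obtain $\psi\in\A_d$ with
\[ D_1\psi=\frac{2\rho(\theta)}{s^2+\rho(\theta)^2}+O(1).\]
Now use \eqref{eqn:equal}, take $(s,\theta_2,\dots,\theta_d)$ as coordinates, and integrate in $s$. This shows that $I(\psi;\p,\gamma)$ is finite precisely when $|\theta_d|^\gamma\rho^{1-\p}$ is integrable near the origin of $\R^{d-1}$. By scaling, the integral of $|\theta_d|^\gamma$ over $\{\rho<t\}$ is a constant multiple of $t^\kappa$, where $\kappa=\frac{\gamma+1}{2L}+\frac{d-2}{2M}$. The condition is therefore $\p-1<\kappa$.
\end{proof}

\subsection{An Inner Blow-up}
Compositions were used to build singular RIFs in \cite{BPS22, S23, BKPS2}. We will compose with the following map. For $d\ge2$ and $1\le l\le d-1$, put
\[ q_l(z)=1-\sum_{j=1}^da_{lj}z_j,\qquad a_{lj}=\frac{1+\delta_{lj}}{d+1},\qquad F_l=\frac{\tilde q_l}{q_l},\]
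where $\delta_{lj}$ is the Kronecker delta and the reflection is taken in degree $(1,\dots,1)$. The only zero of $q_l$ in $\overline{\D^d}$ is $\one$. Thus
\[ F=(F_1,\dots,F_{d-1},z_d)\]
maps $\D^d$ to itself, is continuous on $\overline{\D^d}\setminus\{\one\}$, and maps $\T^d\setminus\{\one\}$ to $\T^d$. Its key feature is that it opens a thin cusp at $\one$ into almost all of a neighborhood of $\one$.

\begin{lemma}\label{lem:F} The map $F$ has the following properties.
\begin{itemize}
\item[a.] If $\p\ge1$, $\gamma>-1$, and $\gamma+d+1>2\p$, then $I(F_l;\p,\gamma)<\infty$ for each $l<d$.
\item[b.] $F(z)\ne\one$ for all $z\in\overline{\D^d}\setminus\{\one\}$ sufficiently close to $\one$.
\item[c.] Let $V\subseteq\T^d$ be a sufficiently small open neighborhood of $\one$. Given $\epsilon>0$, set $Q=\{\max_j|\theta_j|<\epsilon\}$ and $W=(V\setminus\{\one\})\cap F^{-1}(Q)$. If $\epsilon$ is sufficiently small, then $F$ maps $W$ diffeomorphically onto $Q\setminus\{\theta_d=0\}$, and on $W$,
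\[ |\operatorname{Jac}F|\approx|\theta_d|^{-2(d-1)}\qquad\text{and}\qquad D_jF_l\approx|\theta_d|^{-2}\quad\text{for } l<d,\ j\le d.\]
\item[d.] If $d=2$, then $F$ omits $\one$ on all of $\T^2\setminus\{\one\}$, and $W=F^{-1}(Q)\cap\T^2$ for small $\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), fix $\hat\theta=(\theta_2,\dots,\theta_d)\ne0$. As a function of $z_1$, $F_l$ is an automorphism of $\D$ whose pole $\omega$ satisfies
\[ |\omega|-1\ge\re\omega-1=\frac1{a_{l1}}\sum_{j\ge2}a_{lj}(1-\cos\theta_j)\gtrsim|\hat\theta|^2.\]
So $D_1F_l\lesssim|\hat\theta|^{-2}$. As $\int D_1F_l\,d\theta_1=2\pi$, we get $\int(D_1F_l)^\p\,d\theta_1\lesssim|\hat\theta|^{2-2\p}$. The hypotheses make $|\theta_d|^\gamma|\hat\theta|^{2-2\p}$ locally integrable on $\R^{d-1}$, and $RF_l\lesssim1+D_1F_l$ by Corollary \ref{cor:compare}(a). This proves (a).

Next, put $\sigma=\frac12\sum_j\theta_j$ and $\Lambda_l=\sum_ja_{lj}\theta_j$. Define real-valued analytic functions $A_l, B_l$ of $\theta$ by $e^{-i\sigma}q_l=B_l-iA_l$. Then $e^{-i\sigma}\tilde q_l=B_l+iA_l$, and Taylor expansion gives
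\begin{equation}\label{eqn:AB} F_l=\frac{B_l+iA_l}{B_l-iA_l},\qquad A_l=\Lambda_l+O(|\theta|^3),\qquad B_l=\tfrac12\sum_ja_{lj}\theta_j^2-\sigma\Lambda_l+O(|\theta|^3). \end{equation}
The linear forms $\Lambda_1,\dots,\Lambda_{d-1},\theta_d$ are independent. Hence $A=(A_1,\dots,A_{d-1})$ and $y=\theta_d$ form a coordinate system near the origin of $\R^d$, and their holomorphic extensions form one near the origin of $\C^d$. Since $\tilde q_l-q_l=2ie^{i\sigma}A_l$, the equation $F=\one$ forces $A=0$ and $y=0$. This proves (b).

For (c), take $V$ relatively compact in this chart, with $|A|\le1$ on $V$. On $W$, we have $|y|<\epsilon$ and $|A_l|\le\tan(\epsilon/2)|B_l|$. Therefore $|A|\le C\epsilon(|A|^2+y^2)$, with $C$ independent of small $\epsilon$, and so $|A|\le2C\epsilon y^2$. It follows that every point of $W$ has $y\ne0$ and $A=y^2v$ with $|v|\le2C\epsilon$.

Let $\xi\in\R^d$ be the vector with $\xi_d=1$ and $\Lambda_l(\xi)=0$ for all $l$. After the substitution $A=y^2v$, the point $\theta$ is an analytic function of $(v,y)$ with $\theta=y\xi+O(y^2)$. By \eqref{eqn:AB}, $B_l=y^2\beta_l(v,y)$, where $\beta_l$ is analytic and
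\[ \beta_l(v,0)=\tfrac12\sum_ja_{lj}\xi_j^2>0.\]
In these variables, the vector of arguments of $F$ is
\[ H(v,y)=\Big(2\arctan\frac{v_1}{\beta_1(v,y)},\ \dots,\ 2\arctan\frac{v_{d-1}}{\beta_{d-1}(v,y)},\ y\Big).\]
The map $H$ fixes the origin and is a diffeomorphism on a small neighborhood $O$ of it. For small $\epsilon$, we have $Q\subseteq H(O)$, and all points of $W$ have $(v,y)\in O$. Conversely, each $(v,y)\in O$ with $y\neq0$ gives a point of $V\setminus\{\one\}$. So $F$ maps $W$ diffeomorphically onto $Q\setminus\{\theta_d=0\}$. The Jacobian estimate follows from $dA\,dy=y^{2(d-1)}dv\,dy$. Finally, on $W$ we have $B_l\approx y^2$, $A_l=O(y^2)$, $\partial B_l/\partial\theta_j=O(|y|)$, and $\partial A_l/\partial\theta_j=a_{lj}+O(y^2)$. Hence
\[ D_jF_l=\frac{2}{A_l^2+B_l^2}\Big(B_l\frac{\partial A_l}{\partial\theta_j}-A_l\frac{\partial B_l}{\partial\theta_j}\Big)\approx y^{-2}.\]

When $d=2$, the first component of $F$ is
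\begin{equation}\label{eqn:Phi} \Phi(z_1,z_2)=\frac{3z_1z_2-z_1-2z_2}{3-2z_1-z_2}. \end{equation}
Since $\Phi(\zeta_1,1)=-1$ for $\zeta_1\ne1$, the map $F$ omits $\one$. The compact set $F(\T^2\setminus V)$ then misses $Q$ for small $\epsilon$, which proves (d).
\end{proof}

Call a pair $(\p,\gamma)$ \emph{admissible} if
\[ 1\le\p\le d-1,\qquad\gamma>-1,\qquad\gamma+d+1>2\p.\]
If $(\p,\gamma)$ is admissible, then so is $(\p,\gamma+2(d-1-\p))$.

\begin{lemma}\label{lem:step} Let $d\ge3$ and $\psi\in\A_d$. There is a $\psi^\sharp\in\A_d$ such that, for all admissible $(\p,\gamma)$,
\[ I(\psi^\sharp;\p,\gamma)<\infty\quad\text{if and only if}\quad I\big(\psi;\p,\gamma+2(d-1-\p)\big)<\infty.\]
\end{lemma}

\begin{proof}
Let $\psi=\tilde p/p$ have degree $(n_1,\dots,n_d)$. Then $q=(p\circ F)\prod_{l<d}q_l^{n_l}$ is a polynomial. By Lemma \ref{lem:F}(b), it has no zeros in $\overline{\D^d}\setminus\{\one\}$ near $\one$. On the torus, $\psi\circ F$ is a monomial times $\bar q/q$. So Lemma \ref{lem:global} gives $\psi^\sharp\in\A_d$ with
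\[ R\psi^\sharp=R(\psi\circ F)+O(1)\]
on $V\setminus\{\one\}$, for some small neighborhood $V$ of $\one$. Take $Q$ and $W$ as in Lemma \ref{lem:F}(c). By \eqref{eqn:rules},
\[ R(\psi\circ F)=\sum_{l<d}\big((D_l\psi)\circ F\big)\,RF_l+(D_d\psi)\circ F.\]

On $V\setminus W$, the map $F$ takes values outside $Q$, where $R\psi$ is bounded. By Lemma \ref{lem:F}(a), this region makes a finite contribution to $I(\psi^\sharp;\p,\gamma)$. On $W$, we combine \eqref{eqn:equal} with Lemma \ref{lem:F}(c) to get $R(\psi\circ F)\approx|\theta_d|^{-2}(R\psi)\circ F$. Since $F$ preserves $\theta_d$, changing variables yields
\[ \int_W|\theta_d|^\gamma\big(R(\psi\circ F)\big)^\p\,d\theta\approx\int_Q|\theta_d|^{\gamma-2\p+2(d-1)}(R\psi)^\p\,d\theta.\qedhere\]
\end{proof}

\subsection{Prescribing the Index}
Start from the RIF in Lemma \ref{lem:seed} and apply Lemma \ref{lem:step} a total of $r\ge0$ times. This produces $\psi_{L,M,r}\in\A_d$ such that, for all admissible $(\p,\gamma)$,
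\begin{equation}\label{eqn:master} I(\psi_{L,M,r};\p,\gamma)<\infty\iff 2L(\p-1)<\gamma+1+2r(d-1-\p)+\frac{(d-2)L}{M}. \end{equation}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
It suffices to find $\psi\in\A_d$ with $\p_*(\psi)=\p_0$. Indeed, such a $\psi$ must be singular at $\one$, and its indices agree by \eqref{eqn:equal}. If $\p_0=\frac{d+1}2$, use Lemma \ref{lem:seed} with $L=M=1$.

Otherwise, write $\p_0=1+a/b$ with positive integers $a,b$. Since $\p_0<\frac{d+1}2\le d-1$, the pair $(\p,0)$ is admissible for $1\le\p\le\p_0$, and $c=(d-2)b-a$ is a positive integer. Set
\[ L=bc(2c-1),\qquad M=(d-2)bc,\qquad r=b(2ac-a-1)\ge0.\]
At $(\p,\gamma)=(\p_0,0)$, we have $d-1-\p=c/b$. The left side of the inequality in \eqref{eqn:master} is then $2ac(2c-1)$, and the right side is
\[ 1+2c(2ac-a-1)+(2c-1)=2ac(2c-1).\]
The left side is strictly increasing in $\p$ and the right side is nonincreasing. Hence $R\psi_{L,M,r}$ belongs to $L^\p$ for $\p<\p_0$ but not for $\p=\p_0$.
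\end{proof}

\begin{example}\label{ex:chain}
Take $d=3$, $L=1$, and $M=2$. By \eqref{eqn:master}, all three partial derivatives of $\psi_{1,2,r}$ have index $2-\frac1{4r+4}$. These indices form the strictly increasing sequence $\frac74,\frac{15}8,\frac{23}{12},\dots$, in contrast with the result of \cite{Col} for analytic germs in two variables. See also Remark \ref{rem:gap}.
\end{example}

\section{RIFs with singular sets of any dimension}\label{sec:all}

We can now prove the main theorem.

\begin{theorem}\label{thm:main} Let $d\ge3$, $k\ge0$, and $m$ be integers, and let $\p_0\in[1,\infty]$. There is a singular RIF $\phi$ on $\D^d$ with $\dim S(\phi)=k$, $m(\phi)=m$, and $\p_*(\phi)=\p_0$ if and only if
\[ \p_0\in\mathbb Q,\qquad 1<\p_0\le\frac{d-k+1}{2},\qquad\text{and}\qquad d-k\le m\le d.\]
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:upper}, Lemma \ref{lem:rational}, and Corollary \ref{cor:compare}(c).

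Conversely, assume that they hold. Then $e:=d-k\ge2$. By \eqref{eqn:rules} and Lemma \ref{lem:slice}(c), multiplying RIFs takes the minimum of their $j$th indices and the union of their singular sets. We will use the function $\Phi$ from \eqref{eqn:Phi}. By Lemma \ref{lem:F}(a),(c), it has singular set $\{(1,1)\}$ and $\p_1(\Phi)=\p_2(\Phi)=\frac32$.

\emph{Case 1: $e\ge3$.} Theorem \ref{thm:iso} gives $\psi\in\A_e$ with all indices equal to $\p_0$. Put
\[ \phi(z)=z_1\cdots z_d\prod_{l=e}^m\psi(z_1,\dots,z_{e-1},z_l).\]
Its singular set is a finite union of tori of dimension $d-e=k$. Its first $m$ indices equal $\p_0$, and the others are infinite.

\emph{Case 2: $e=2$ and $m\ge3$.} Here $\p_0\le\frac32$. Choose $\psi\in\A_m$ with all indices equal to $\p_0$, and put
\[ \phi(z)=z_1\cdots z_d\,\Phi(z_1,z_2)\,\psi(z_1,\dots,z_m).\]
Then $\dim S(\phi)=d-2$, and the indices are as in Case 1.

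\emph{Case 3: $e=m=2$.} It suffices to find a suitable RIF $\chi$ when $d=3$, since we can then take $\phi=z_1\cdots z_d\,\chi(z_1,z_2,z_3)$. If $\p_0=\frac32$, let $\chi=\Phi(z_1,z_2)$. Otherwise, write $\p_0=1+a/b<\frac32$ with positive integers $a,b$. Let $\psi=\psi_{L,L,r}\in\A_3$ with $L=b-a$ and $r=a-1$, and define
\[ \chi(z)=\psi\big(z_3,\Phi(z_1,z_2),z_2\big).\]
Let $1\le\p<\frac32$, and let $W,Q\subseteq\T^2$ be as in Lemma \ref{lem:F}(d). Outside $W\times\T$, the argument of $\psi$ stays away from $\one$. So on that set $D_3\chi$ is bounded and $D_1\chi\lesssim D_1\Phi\in L^\p$. On $W\times\T$, we apply \eqref{eqn:rules}, \eqref{eqn:equal}, and Lemma \ref{lem:F}(c) with $d=2$. As $z_2$ occupies the third slot of $\psi$, this gives
\[ \int_{W\times\T}(D_1\chi)^\p\,d\theta\approx\int_{\T\times Q}|\theta_3|^{2-2\p}(R\psi)^\p\,d\theta,\qquad \int_{W\times\T}(D_3\chi)^\p\,d\theta\approx\int_{\T\times Q}|\theta_3|^{2}(R\psi)^\p\,d\theta.\]
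Both $(\p,2-2\p)$ and $(\p,2)$ are admissible for $d=3$. With $\gamma=2-2\p$, the inequality in \eqref{eqn:master} reads
\[ \p-1<\frac{r+1}{L+r+1}=\frac ab,\]
and so $\p_1(\chi)=\p_0$. With the larger value $\gamma=2$, the inequality holds at $\p=\p_0$, and so $\p_3(\chi)>\p_0$. By Corollary \ref{cor:compare}(c), the smallest index is attained at least twice, which forces $\p_2(\chi)=\p_0$. Thus $m(\chi)=2$, and the same corollary gives $\dim S(\chi)=1$.
\end{proof}

\section{$3$-variable RIFs: Single Derivatives and Newton Polygons}\label{sec:3var}

We now consider RIFs of degree $(n_1,n_2,1)$, with denominators $p=p_1(z_1,z_2)+z_3p_2(z_1,z_2)$. In \cite[Section 3]{BPS22}, these are studied through the nonnegative function $\rho_\phi=1-|p_2/p_1|^2$ on $\T^2$, which satisfies
\begin{equation}\label{eqn:rho} \int_\T\big(D_3\phi(\zeta_1,\zeta_2,\zeta_3)\big)^\p\,|d\zeta_3|\approx\rho_\phi(\zeta_1,\zeta_2)^{1-\p} \end{equation}
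for $\p\ge1$ and almost every $(\zeta_1,\zeta_2)$.

There is a simple way to prescribe $\rho_\phi$ up to a nonvanishing factor. Let $\rho\not\equiv0$ be a trigonometric polynomial on $\T^2$ with $0\le\rho\le\frac12$. For large $N$, the function $f=(z_1z_2)^N(1-\rho)$ is a polynomial in $z_1,z_2$, and $|f|\le1$ on $\overline{\D^2}$ by the maximum principle. So $p=1-z_3f$ is irreducible and has no zeros in $\D^3$. Let $\phi_\rho=\tilde p/p$. This function depends on $z_3$ wherever $|f|<1$ on $\T^2$, so $p$ does not divide $\tilde p$. Thus $\phi_\rho$ is a RIF of degree one in $z_3$, its singular set contains no vertical lines, and
\begin{equation}\label{eqn:prescribe} \rho_{\phi_\rho}=\rho\,(2-\rho). \end{equation}

\subsection{Single Derivatives}
The bound in Theorem \ref{thm:upper} concerns the smallest index. An individual index is subject to no restriction beyond Lemma \ref{lem:rational}.

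\begin{theorem}\label{thm:single} For every rational $\p_0>1$, there is a RIF $\phi$ on $\D^3$ of degree one in $z_3$ with $\p_3(\phi)=\p_0$.
\end{theorem}

\begin{proof}
Let $F=(\Phi,z_2)$ be the two-variable map from Lemma \ref{lem:F}. Suppose that $h\ge0$ is a measurable function on $\T^2$ that is bounded outside every neighborhood of $\one$. By Lemma \ref{lem:F}(c),(d), the function $h\circ F$ has the same property, and for $\gamma\ge0$,
\begin{equation}\label{eqn:push} \int|\theta_2|^\gamma\,(h\circ F)\,d\theta<\infty\quad\text{if and only if}\quad\int|\theta_2|^{\gamma+2}\,h\,d\theta<\infty. \end{equation}
Write $\p_0=1+a/b$ with positive integers $a,b$, let $G$ be the $(a-1)$-fold iterate of $F$, and set
\[ \rho=\tfrac14\big(\sin^{2b}\tfrac{\theta_1}2+\sin^{2b}\tfrac{\theta_2}2\big),\qquad\phi(z)=\phi_\rho\big(G(z_1,z_2),z_3\big).\]
Then $\phi$ has degree one in $z_3$, and $\rho_\phi\approx\rho\circ G$ by \eqref{eqn:prescribe}. By \eqref{eqn:rho} and $a-1$ applications of \eqref{eqn:push}, we have $D_3\phi\in L^\p(\T^3)$ if and only if
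\[ \int_{[-\pi,\pi]^2}|\theta_2|^{2a-2}\,|\theta|^{2b(1-\p)}\,d\theta<\infty.\]
In polar coordinates, this is the condition $\p<1+a/b$.
\end{proof}

\begin{corollary}\label{cor:decay} For every RIF, either $\mu(\Omega_x)=0$ for all large $x$, or $\mu(\Omega_x)\sim c\,x^{-\alpha}(\log x)^{\nu}$, where $c>0$, $\nu$ is a nonnegative integer, and $\alpha=\p_d-1$ is a positive rational number. For each $d\ge3$, every positive rational $\alpha$ occurs.
\end{corollary}

\begin{proof}
The sets $\Omega_x$ form a semialgebraic family. By a theorem of Comte, Lion, and Rolin \cite{CLR00}, the volume of the members of such a family, where finite, is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms. For large $x$, it follows that $\mu(\Omega_x)$ is a polynomial in $\log x$ whose coefficients are convergent Puiseux--Laurent series in $1/x$. Either this expression is zero, or it has a leading term $c\,x^{-\alpha}(\log x)^\nu$ with $\alpha$ rational. In the second case, \eqref{eqn:test} gives $\alpha=\p_d-1$, which is positive by Lemma \ref{lem:rational}. For the last claim, place the RIFs from Theorem \ref{thm:single} in the last three variables.
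\end{proof}

\subsection{Newton Polygons}
The Newton polygon of a nonzero analytic germ $\sum c_{a,b}\theta_1^a\theta_2^b$ is the convex hull of the quadrants $(a,b)+[0,\infty)^2$ with $c_{a,b}\ne0$. Question 1 in \cite{BPS22} asks which of these polygons arise from the functions $\rho_\phi$.

\begin{theorem}\label{thm:newton} Let $\mathcal N$ be a Newton polygon. The following are equivalent:
\begin{itemize}
\item[i.] There is a RIF $\phi$ of degree $(n_1,n_2,1)$ such that $\rho_\phi$ is analytic near $\theta=0$, vanishes at $\theta=0$, and has Newton polygon $\mathcal N$.
\item[ii.] $(0,0)\notin\mathcal N$, and both coordinates of every vertex of $\mathcal N$ are even.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). Clearly $(0,0)\notin\mathcal N$. Given a vertex $(a,b)$, choose $u,v>0$ so that the linear form $(s,t)\mapsto us+vt$ attains its minimum over $\mathcal N$ only at $(a,b)$. For either choice of each sign,
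\[ 0\le\lim_{\epsilon\searrow0}\epsilon^{-ua-vb}\rho_\phi(\pm\epsilon^u,\pm\epsilon^v)=c_{a,b}(\pm1)^a(\pm1)^b.\]
As $c_{a,b}\ne0$, both $a$ and $b$ are even.

Assume (ii), and let $\rho=c\sum\sin^a(\theta_1/2)\sin^b(\theta_2/2)$, where $c>0$ is small and the sum runs over the vertices $(a,b)$ of $\mathcal N$. This is a trigonometric polynomial with $0\le\rho\le\frac12$ and Newton polygon $\mathcal N$. Multiplying a germ by a nonvanishing one does not change its Newton polygon, so \eqref{eqn:prescribe} shows that $\phi_\rho$ satisfies (i).
\end{proof}

\begin{remark}\label{rem:gap}
Despite this flexibility, singular RIFs of degree $(n_1,n_2,1)$ without vertical lines cannot account for Theorem \ref{thm:iso}. For them, $\rho_\phi$ is analytic on $\T^2$. If its Hessian is nondegenerate at every zero, then $\p_3=2$. Otherwise, nonnegativity gives $\rho_\phi\lesssim x^2+y^4$ in suitable linear coordinates at some zero, and $\p_3\le\frac74$. So this class has no indices in $(\frac74,2)$, and in particular it misses the functions in Example \ref{ex:chain} with $r\ge1$.
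\end{remark}

\begin{remark}\label{rem:end}
Theorems \ref{thm:main} and \ref{thm:single} describe the smallest index and each individual index. When the indices are unequal, there are further joint constraints. For instance, let $d=3$ and $\p_3(\phi)=\infty$, so that $D_3\phi$ is bounded. With $J=\{3\}$, the first factor in \eqref{eqn:compare} equals $D_l\phi_0$, where $\phi_0=\tilde p_0/p_0$ is the two-variable RIF obtained by reflecting $p_0=p(z_1,z_2,0)$ in degree $(n_1,n_2)$. This factor is also the mean of $D_l\phi$ over $\zeta_3$. By \eqref{eqn:compare} and Jensen's inequality, $\p_l(\phi)=\p_l(\phi_0)$ for $l=1,2$. So these two indices are either infinite or of the form \eqref{eqn:2var}.
\end{remark}

\begin{question}
Which vectors $(\p_1,\dots,\p_d)$ with unequal entries arise from RIFs on $\D^d$?
\end{question}

\end{document}
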